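\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}

\title[A resolvent proof of the support theorem for $PY_tP$]{A resolvent proof of the support theorem for the compression of a free unitary Brownian motion by a free projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Demni and Hamdi located the support of the Brown measure of a free unitary Brownian motion compressed by a free projection by solving a Hamilton--Jacobi equation. We give a short proof which needs neither stochastic calculus nor a PDE. In the first part, a one-line factorization produces points of the resolvent set of the free compression of an arbitrary operator. In the second part, we apply it to the free unitary Brownian motion, of which only the moment generating function is used. We also correct the statement of the theorem: the set claimed there to be a Jordan curve is not one for some values of the parameters. We characterize these values and prove the inclusion of the support for all parameters.
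\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Throughout, $\mathcal{A}$ is a von Neumann algebra with a faithful normal tracial state $\tau$, and $\|a\|_2 := \tau(a^{\star}a)^{1/2}$. The Brown measure of $a \in \mathcal{A}$ is the probability measure
\begin{equation*}
\mu_a := \frac{1}{2\pi}\nabla^2_{\lambda}\, \tau(\log|a-\lambda|),
\end{equation*}
and it is supported in the spectrum $\sigma(a)$ (\cite{Brown}). So a point lies outside the support of $\mu_a$ as soon as one can invert $a-\lambda$ there. This is how we shall proceed.

Let $(Y_t)_{t \geq 0}$ be a free unitary Brownian motion (\cite{Biane}) and let $P$ be a self-adjoint projection, $\star$-free from it, with $\tau(P) = \alpha \in (0,1)$. The spectrum and the Brown measure of a compression $PYP$ are always taken in $(P\mathcal{A}P, \tau/\alpha)$. The spectrum of $YP$ in $\mathcal{A}$ is obtained from that of $PYP$ by adding the origin.

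Demni and Hamdi (\cite{DH}, Theorem 1.2) described a region containing the support of $\mu_{PY_tP}$. Following Driver, Hall and Kemp (\cite{DHK}), they derive a nonlinear PDE for the regularized logarithmic potential and integrate its Hamiltonian system. They then study which points the characteristics reach, and pass to the limit in the regularization. Eaknipitsari and Hall (\cite{EH}) extended the result to non negative initial conditions and to a family of multiplicative Brownian motions by means of two successive PDEs. They point out that the PDE method was the only one known for the support of the product of $Y_t$ by a non negative operator. Hall and Ho (\cite{HH}) then gave a criterion which turns such computations into statements on the spectrum.

For a projection, all of this analysis may be replaced by the following criterion, in which time plays no role.

\begin{teo}\label{criterion}
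Let $Y \in \mathcal{A}$ be $\star$-free from $P$. For $w \notin \sigma(Y)$, set $R_w := (Y-w)^{-1}$ and $G(w) := \tau(R_w)$. Then
\begin{equation*}
(1-\alpha)\|R_w\|_2^2 < |G(w)|^2 \quad \Longrightarrow \quad w + \frac{1-\alpha}{G(w)} \notin \sigma(PYP).
\end{equation*}
\end{teo}

The ideas behind this criterion are older than the PDE method. The centering of resolvents is due to Haagerup (\cite{Haa}), and the spectral radius of a product of centered free elements was computed by Haagerup and Larsen (\cite{HL}, Proposition 4.1). Lehner (\cite{Leh}) applied Haagerup's method to spectra of free sums, and Theorem \ref{criterion} is the counterpart for compressions of his criterion (see also \cite{BL} and \cite{BBH}). For self-adjoint $Y$, the map $w \mapsto w + (1-\alpha)/G(w)$ is, up to scaling, the inverse subordination map of the free convolution powers (\cite{BB}). We prove below everything that we use from these works.

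We now turn to $Y_t$. As in \cite{DH}, set
\begin{equation*}
f_{t,\alpha}(z) := z\,e^{\frac{t}{2}\frac{2\alpha-1+z}{1-z}}
\end{equation*}
and let $F_{t,\alpha}$ be the closure of the set
\begin{equation}\label{defF}
\left\{z \in \mathbb{C}: |1-\alpha-z| \neq \alpha, \quad \left|e^{\frac{t}{2}\frac{2\alpha-1+z}{1-z}}\right|^2 = \frac{\alpha}{\alpha|z|^2+(1-\alpha)|1-z|^2}\right\}.
\end{equation}
(In \cite{DH}, both sides of the equation carry a factor $|z|^2$, which is cancelled when the curve is parametrized.) Theorem 1.2 of \cite{DH} says that $F_{t,\alpha}$ and $f_{t,\alpha}(F_{t,\alpha})$ are Jordan curves and that the latter encloses the support of $\mu_{PY_tP}$. The assertion about Jordan curves is false for some parameters: for instance $F_{5,\,0.995}$ is disconnected (see Remark \ref{counter}). Our main result gives the theorem as stated in \cite{DH} whenever $F_{t,\alpha}$ is a Jordan curve, and its correct form in the remaining cases. Denote by $F_{t,\alpha}^{\rm out}$ the boundary of the unbounded component of $\mathbb{C} \setminus F_{t,\alpha}$.

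\begin{teo}\label{support}
Let $t > 0$ and $\alpha \in (0,1)$.
\begin{enumerate}
\item The set $F_{t,\alpha}^{\rm out}$ is a Jordan curve and $f_{t,\alpha}$ is one-to-one on $F_{t,\alpha}$. The spectrum of $PY_tP$, hence the support of $\mu_{PY_tP}$, is contained in the closed region enclosed by the Jordan curve $f_{t,\alpha}(F_{t,\alpha}^{\rm out})$.
\item Let $E_t$ be the compact, possibly empty, interval defined in Lemma \ref{shape}. If $\alpha \notin E_t$, then $F_{t,\alpha} = F_{t,\alpha}^{\rm out}$.
\item If $\alpha \in E_t$, then $F_{t,\alpha}$ is not a Jordan curve. It is the union of $F_{t,\alpha}^{\rm out}$ and of a second Jordan curve $F_{t,\alpha}^{\rm in}$, which degenerates to a point when $\alpha = \min E_t$. The spectrum of $PY_tP$ then also avoids the open region enclosed by $f_{t,\alpha}(F_{t,\alpha}^{\rm in})$.
\end{enumerate}
\end{teo}

The only property of $Y_t$ needed is Biane's formula for its moments (\cite{Biane}, \cite{Biane1}; see also \cite{Zhong}): in a neighborhood of the origin,
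\begin{equation}\label{biane}
\psi(v) := \sum_{n \geq 1}\tau(Y_t^n)v^n \quad \textrm{is the inverse function of} \quad \chi(u) := \frac{u}{1+u}e^{t(u+1/2)}.
\end{equation}
In the variable $\zeta = \alpha/(1-z)$, the set $F_{t,\alpha}$ becomes a level set $\{J = \alpha\}$ of an elementary function. By \eqref{biane}, the hypothesis of Theorem \ref{criterion} becomes $J < \alpha$, and the point it removes from the spectrum is $f_{t,\alpha}(z)$. The same hypothesis makes $f_{t,\alpha}$ one-to-one by the Cauchy--Schwarz inequality, so no separate study of its range is required.

Section 2 deals with a general operator and contains the proof of Theorem \ref{criterion} together with the injectivity statement. In Section 3, we describe the level sets of $J$, compute the resolvent of $Y_t$ and deduce Theorem \ref{support}.

\section{Resolvent criterion for $PYP$}
\subsection{Products of centered free elements}
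We need one half of Proposition 4.1 in \cite{HL}. It can be read off from a $2 \times 2$ block matrix.

\begin{lem}\label{radius}
Let $\mathcal{A}_1, \mathcal{A}_2$ be free unital $\star$-subalgebras of $\mathcal{A}$, and let $a \in \mathcal{A}_1$, $b \in \mathcal{A}_2$ satisfy $\tau(a) = \tau(b) = 0$. Then the spectral radius of $ab$ is at most $\|a\|_2\|b\|_2$.
\end{lem}
\begin{proof}
Let $H_i \subset L^2(\mathcal{A},\tau)$ be the closed span of the alternating products of centered elements of $\mathcal{A}_1$ and $\mathcal{A}_2$ whose first factor lies in $\mathcal{A}_i$. By freeness, $\mathbb{C}{\bf 1}$, $H_1$ and $H_2$ are mutually orthogonal. Set $K := \mathbb{C}{\bf 1} \oplus H_2$. The $C^{\star}$-algebra generated by $\mathcal{A}_1$ and $\mathcal{A}_2$ acts faithfully on $K \oplus H_1$ by left multiplication, so the spectral radius may be computed on this space.

Every centered $c \in \mathcal{A}_1$ maps $K$ into $H_1$. Since this applies to $c^{\star}c - \tau(c^{\star}c)$ too, we have $\|c\xi\|_2 = \|c\|_2\|\xi\|_2$ for $\xi \in K$. In the same way, every centered $c \in \mathcal{A}_2$ maps $H_1$ into $H_2 \subset K$ and multiplies norms there by $\|c\|_2$. Apply this to $a, a^{\star}, b, b^{\star}$. With respect to $K \oplus H_1$, we get
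\begin{equation*}
a = \begin{pmatrix} 0 & a_{12} \\ a_{21} & * \end{pmatrix}, \qquad b = \begin{pmatrix} * & b_{12} \\ b_{21} & 0 \end{pmatrix}, \qquad ab = \begin{pmatrix} a_{12}b_{21} & 0 \\ * & a_{21}b_{12} \end{pmatrix},
\end{equation*}
where $\|a_{12}\|, \|a_{21}\| \leq \|a\|_2$ and $\|b_{12}\|, \|b_{21}\| \leq \|b\|_2$. Thus $ab$ is triangular and both of its diagonal blocks have norm at most $\|a\|_2\|b\|_2$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}
\begin{proof}[Proof of Theorem \ref{criterion}]
Write $G = G(w)$, which is nonzero by assumption, $\lambda := w + (1-\alpha)/G$ and $P^{\perp} := {\bf 1}-P$. The elements
\begin{equation*}
a := {\bf 1} - \frac{R_w}{G}, \qquad b := {\bf 1} - \frac{P}{\alpha}
\end{equation*}
are centered and $\star$-free, and
\begin{equation*}
\|a\|_2^2\,\|b\|_2^2 = \left(\frac{\|R_w\|_2^2}{|G|^2} - 1\right)\frac{1-\alpha}{\alpha} < 1.
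\end{equation*}
By Lemma \ref{radius}, ${\bf 1}-ab$ is invertible. Since $(Y-w)a = Y - w - 1/G$ and $\alpha b = \alpha - P$, we have
\begin{equation}\label{factor}
\alpha\,(Y-w)({\bf 1}-ab) = (Y-w)P + \frac{\alpha-P}{G} = (Y-\lambda)P + \frac{\alpha}{G}P^{\perp}.
\end{equation}
The left-hand side is invertible. The right-hand side is triangular with respect to $P + P^{\perp} = {\bf 1}$, with diagonal blocks $PYP - \lambda P$ and the invertible block $(\alpha/G)P^{\perp}$. Therefore $PYP - \lambda P$ is invertible in $P\mathcal{A}P$.
\end{proof}

For example, if $Y$ is a Haar unitary and $|w| > 1$, then $G(w) = -1/w$ and $\|R_w\|_2^2 = 1/(|w|^2-1)$. Theorem \ref{criterion} then excludes exactly the points $\alpha w$ of modulus greater than $\sqrt{\alpha}$, in accordance with \cite{HL}.

\subsection{Injectivity}
The following use of the Cauchy--Schwarz inequality is standard for subordination maps (see e.g. \cite{Biane2}).

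\begin{lem}\label{injective}
Let $Y$ be a unitary whose spectrum has more than two points. Then the map $w \mapsto w + (1-\alpha)/G(w)$ is one-to-one on $\{w \notin \sigma(Y): (1-\alpha)\|R_w\|_2^2 \leq |G(w)|^2\}$.
\end{lem}
\begin{proof}
Let $v \neq w$ belong to this set. Since $R_v - R_w = (v-w)R_vR_w$, the difference of their images is
\begin{equation*}
(v-w)\left(1 - \frac{(1-\alpha)\tau(R_vR_w)}{G(v)G(w)}\right).
\end{equation*}
It is nonzero because
\begin{equation*}
(1-\alpha)|\tau(R_vR_w)| < (1-\alpha)\|R_v\|_2\|R_w\|_2 \leq |G(v)G(w)|.
\end{equation*}
Indeed, equality in the Cauchy--Schwarz inequality would give $Y^{\star} - \overline{v} = c(Y-w)$ for some $c \neq 0$. After multiplication by $Y$, this is a quadratic equation for $Y$, which is excluded.
\end{proof}

\section{The support of the Brown measure of $PY_tP$}
Fix $t > 0$. For $\zeta = p+iq \in \mathbb{C}$, write $x := 2p-1$ and define
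\begin{equation*}
J(\zeta) := |\zeta|^2\int_0^t e^{-sx}ds, \qquad \textrm{so that} \qquad xJ(\zeta) = |\zeta|^2(1-e^{-tx}).
\end{equation*}

\subsection{The regions $\{J < \alpha\}$}\label{regions}
Set $k(p) := \int_0^te^{-s(2p-1)}ds > 0$ and $j(p) := p^2k(p)$. Then $J(\zeta) = j(p) + q^2k(p)$ and
\begin{equation}\label{derivative}
j'(p) = 2p\,n(p), \qquad n(p) := \int_0^t(1-sp)e^{-s(2p-1)}ds.
\end{equation}
We have $j(0) = 0$ and $j(p) \rightarrow +\infty$ as $p \rightarrow \pm\infty$, so the sublevel sets of $J$ are bounded. The set $\{J = \alpha\}$ consists of the two graphs
\begin{equation}\label{graphs}
q = \pm\sqrt{\frac{\alpha-j(p)}{k(p)}}, \qquad j(p) \leq \alpha.
\end{equation}
Over a component interval of $\{j < \alpha\}$, these graphs meet only at the two endpoints. Consequently, \emph{every component of $\{J < \alpha\}$ is a Jordan domain whose boundary lies in $\{J = \alpha\}$}. Denote by $D_0$ the component containing the origin.

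\begin{lem}\label{mobius}
The M\"obius transformation $z \mapsto \zeta = \alpha/(1-z)$ maps $F_{t,\alpha}$ onto $\{J = \alpha\}$ and $F_{t,\alpha}^{\rm out}$ onto $\partial D_0$.
\end{lem}
\begin{proof}
Substituting $z = 1 - \alpha/\zeta$ gives
\begin{equation}\label{change}
\frac{2\alpha-1+z}{1-z} = 2\zeta-1, \qquad \alpha|z|^2 + (1-\alpha)|1-z|^2 = \alpha\left(1 - \frac{\alpha x}{|\zeta|^2}\right),
\end{equation}
and $|1-\alpha-z| = \alpha$ is equivalent to $x = 0$. The equation in \eqref{defF} thus reads $xJ(\zeta) = \alpha x$, so the set \eqref{defF} is mapped onto $\{J = \alpha,\, x \neq 0\}$.

This last set is dense in $\{J = \alpha\}$. Indeed, if $\{J = \alpha\}$ meets the line $p = 1/2$, then $t/4 = j(1/2) \leq \alpha < 1$, whence $j'(1/2) = t - t^2/4 > 0$. The graphs \eqref{graphs} therefore continue to the left of that line.

Finally, $z = \infty$ is sent to $\zeta = 0$, and $D_0$ is the component of the complement of $\{J = \alpha\}$ containing this point.
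\end{proof}

The next lemma is needed only for parts (2) and (3) of Theorem \ref{support}.

\begin{lem}\label{shape}
The function $j$ is strictly decreasing on $(-\infty,0]$. On $[0,\infty)$, either it is strictly increasing, and we set $E_t := \emptyset$, or its only critical points in $(0,\infty)$ are a local maximum $p_1$ and a local minimum $p_2 > p_1$, and we set $E_t := [j(p_2), j(p_1)]$.

If $\alpha \notin E_t$, then $\{J = \alpha\} = \partial D_0$. If $\alpha \in E_t$, then $\{J = \alpha\}$ is the union of $\partial D_0$ and either of the boundary of a second component $D_1$ of $\{J < \alpha\}$, when $\alpha > j(p_2)$, or of the isolated point $p_2$, when $\alpha = j(p_2)$.
\end{lem}
\begin{proof}
Computing the integral in \eqref{derivative}, we get
\begin{equation*}
x^2n(p) = (p-1)(1-e^{-tx}) + tpx\,e^{-tx}, \qquad x = 2p-1.
\end{equation*}
The second derivative in $p$ of the right-hand side is a quadratic polynomial times $e^{-tx}$. By Rolle's Theorem, $x^2n(p)$ has at most four real zeros counted with multiplicity, so $n$ has at most two. Moreover, $n$ is positive for $p \leq 0$ by \eqref{derivative}, and for $p \geq 1$ by the last display. Hence $n$ either never changes sign or has exactly two zeros $p_1 < p_2$, both simple and in $(0,1)$. This gives the variations of $j$, and the description of $\{J = \alpha\}$ follows from \eqref{graphs}.
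\end{proof}

\begin{rem}\label{counter}
If $t \geq 4$ and $1-e^{-t} \leq \alpha < 1$, then
\begin{equation*}
j(0) = 0 < \alpha, \qquad j(1/2) = t/4 > \alpha, \qquad j(1) = 1-e^{-t} \leq \alpha.
\end{equation*}
So $\{J = \alpha\}$ has points on both sides of the line $p = 1/2$ and none on it: $F_{t,\alpha}$ is disconnected and $\alpha \in E_t$. This case is missed in the proof of Lemma 3.1 of \cite{DH}. The function $\phi_{t,\alpha}$ used there is asserted to be non positive on $[0,\infty)$ when $t \geq 4\alpha$, whereas $\phi_{t,\alpha}(1) = 4(1-(1-\alpha)e^t)$ is positive for $\alpha > 1-e^{-t}$. A numerical evaluation, on which nothing here depends, indicates that $\alpha \in E_t$ occurs only for $t > 3.7$ and $\alpha > 0.95$.
\end{rem}

\subsection{The resolvent of $Y_t$}
From now on, $R_w$ and $G$ refer to $Y = Y_t$. Define
\begin{equation*}
g(\zeta) := \zeta e^{-t(\zeta-1/2)}, \qquad \omega(\zeta) := \frac{\zeta-1}{g(\zeta)} = \chi(\zeta-1) = \frac{1}{\chi(-\zeta)}.
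\end{equation*}
Since $|g(\zeta)|^2 = |\zeta|^2e^{-tx}$ and $|\zeta-1|^2 = |\zeta|^2 - x$, we have for $\zeta \neq 0$:
\begin{equation}\label{modulus}
|g(\zeta)|^2\left(1-|\omega(\zeta)|^2\right) = x\,(1-J(\zeta)).
\end{equation}
The following proposition recasts Biane's description of the spectrum of $Y_t$ (\cite{Biane1}, Section 4.2). We derive it directly from \eqref{biane}.

\begin{pro}\label{resolvent}
If $\zeta \neq 0$ and $J(\zeta) < 1$, then $\omega(\zeta) \notin \sigma(Y_t)$ and
\begin{equation}\label{formulas}
G(\omega(\zeta)) = g(\zeta), \qquad \|R_{\omega(\zeta)}\|_2^2 = \frac{|g(\zeta)|^2}{1-J(\zeta)}.
\end{equation}
\end{pro}
\begin{proof}
The function $Z(w) := \tau(Y_tR_w)$ is holomorphic off the unit circle $\mathbb{T}$, including at infinity. Since $Y_t$ is unitary,
\begin{equation}\label{Z}
Z(w) = 1 + wG(w), \qquad 2\Re Z(w) - 1 = (1-|w|^2)\|R_w\|_2^2.
\end{equation}
The moments of $Y_t$ are real by \eqref{biane}, so $Z(w) = 1+\psi(w)$ for $|w| < 1$ and $Z(w) = -\psi(1/w)$ for $|w| > 1$. Hence \eqref{biane} gives
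\begin{equation}\label{inverse}
Z(\omega(\zeta)) = \zeta
\end{equation}
near $\zeta = 1$ and near $\zeta = 0$, which are the only zero and the only pole of $\omega$.

Let $U$ be a component of the bounded open set $\{J < 1,\, x \neq 0\}$. By \eqref{modulus}, $|\omega| \neq 1$ in $U$ and $|\omega| = 1$ on $\partial U$. So $U$ contains $0$ or $1$, for otherwise the maximum principle would force $\log|\omega|$ to vanish in $U$. By analytic continuation, \eqref{inverse} holds throughout $U$. Inserting it into \eqref{Z} and using \eqref{modulus}, we obtain \eqref{formulas} whenever $x \neq 0$ (at $\zeta = 1$, by continuity).

If $x = 0$, let $V$ be an open disc centered at $\zeta$ whose closure lies in $\{J < 1\} \setminus \{0\}$. Then $W := \omega(V)$ is an open neighborhood of $\omega(\zeta) \in \mathbb{T}$, and $\|R_w\|_2$ is bounded on $W \setminus \mathbb{T}$ by the previous case. Now $(1-|w|^2)\|R_w\|_2^2$ is the Poisson integral of the spectral measure of $Y_t$, and it tends to zero uniformly as $|w| \rightarrow 1^-$ in $W$. This measure therefore vanishes on $W \cap \mathbb{T}$. As $\tau$ is faithful, $\omega(\zeta) \notin \sigma(Y_t)$, and \eqref{formulas} extends to $\zeta$ by continuity.
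\end{proof}

Note also that $\sigma(Y_t)$ is infinite. Otherwise $\psi$ would be a non constant rational function, and \eqref{biane} would make $e^{t\psi}$ rational too, which is impossible.

\subsection{Proof of Theorem \ref{support}}
\begin{proof}[Proof of Theorem \ref{support}]
By \eqref{change}, the map $f_{t,\alpha}$ is given in the variable $\zeta$ by
\begin{equation*}
\Lambda(\zeta) := f_{t,\alpha}\left(1-\frac{\alpha}{\zeta}\right) = \frac{\zeta-\alpha}{g(\zeta)} = \omega(\zeta) + \frac{1-\alpha}{g(\zeta)}.
\end{equation*}
This function is meromorphic in $\mathbb{C}$ and its only pole is $\zeta = 0$. For $\zeta \neq 0$ with $J(\zeta) \leq \alpha$ and $w = \omega(\zeta)$, Proposition \ref{resolvent} gives
\begin{equation*}
\Lambda(\zeta) = w + \frac{1-\alpha}{G(w)}, \qquad \frac{(1-\alpha)\|R_w\|_2^2}{|G(w)|^2} = \frac{1-\alpha}{1-J(\zeta)}, \qquad \zeta = 1 + wG(w).
\end{equation*}
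The last equality shows that $w$ determines $\zeta$. Theorem \ref{criterion} and Lemma \ref{injective} thus yield:
\begin{equation*}
\Lambda(\{J < \alpha\}) \cap \sigma(PY_tP) = \emptyset, \qquad \Lambda \textrm{ is one-to-one on } \{J \leq \alpha\}.
\end{equation*}

Let $D$ be a component of $\{J < \alpha\}$. It is a Jordan domain, so $C := \Lambda(\partial D)$ is a Jordan curve. The set $\Lambda(D)$ is open and connected in the Riemann sphere. It equals $\Lambda(\overline{D}) \setminus C$, so it is also closed in the complement of $C$. It is therefore one of the two components of this complement: the exterior of $C$ if $0 \in D$, and the interior of $C$ otherwise.

Taking $D = D_0$ and using Lemma \ref{mobius} proves (1). Part (2) follows from Lemmas \ref{mobius} and \ref{shape}. The same lemmas give (3), where $F_{t,\alpha}^{\rm in}$ corresponds to $\partial D_1$ or to the point $p_2$, and where we take $D = D_1$ in the former case. Here $F_{t,\alpha}$ strictly contains a Jordan curve, so it is not one itself.
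\end{proof}

\begin{rem}
The whole set $f_{t,\alpha}(F_{t,\alpha})$ lies in $\sigma(PY_tP)$, so neither curve is an artefact of the method. Indeed, if $J(\zeta) = \alpha$, then the elements $a, b$ in \eqref{factor} satisfy $\|a\|_2\|b\|_2 = 1$. By the proof of Lemma \ref{radius}, $ab$ then restricts to an isometry of $H_1$ whose range lies in $aH_2$, which is orthogonal to the vector $a \in H_1$. Hence $\xi_m := \sum_{i=0}^{m-1}(ab)^ia$ satisfies $\|\xi_m\|_2 = \sqrt{m}\,\|a\|_2$ and $\|({\bf 1}-ab)\xi_m\|_2 \leq 2\|a\|_2$. So ${\bf 1}-ab$ is not invertible, and by \eqref{factor} neither is $PY_tP - \Lambda(\zeta)P$.
\end{rem}

\end{document}
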